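# Failure of Capacity Reciprocity for Spectrum Sharing in Cognitive Radio and Multiple-Unicast Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network is called reciprocal if its capacity is unchanged when every link is reversed. Reciprocity holds for point-to-point MIMO channels, between the MIMO uplink and downlink, and for all linear codes. It holds to within a constant gap for two interfering links. This paper shows that it fails for general networks, even with perfect channel knowledge and even in terms of degrees of freedom (DoF).

With three single-antenna links, the fewest possible, a secondary user can obtain positive DoF at no cost to the primary sum DoF in one direction, and none in the other. With an $M$-antenna secondary user and many primary users, each keeping its full DoF, the secondary DoF in the two directions can differ by a factor polynomial in $M$. Over prime fields, replicating the primary users leaves the forward capacity region unchanged but drives the reverse region to that of linear codes. Finally, the capacity region of a wired multiple-unicast network, the asymptotic guessing number of a digraph and the index coding rate can all change when the edges are reversed.

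## I. Introduction

In a cognitive radio (CR) network, a secondary user reuses a band while protecting the primary users that own it. Zhang and Liang [1] determined the capacity of a multi-antenna secondary link under interference-power constraints, and bounded the resulting primary capacity loss. They proposed that future work should constrain the primary capacities directly, optimize all users jointly, and treat both uplink and downlink networks.

A standard tool for such problems is reciprocity. In time-division duplexing the channel matrices of the two directions are transposes of each other, and one solves whichever direction is easier. Under a total power constraint, capacity is the same in both directions for a MIMO link [2] and for the multiple-access and broadcast pair [3], [4]. The latter duality extends to CR constraints [5]. For interfering links, reciprocity holds for linear interference alignment [6], to within a constant gap for two MIMO users [7], and for the deterministic single-antenna many-to-one and one-to-many channels [8]. The spatially normalized DoF of the generic three-user MIMO channel is also reciprocal [9].

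For general linear deterministic networks [10] and wired networks [11], reciprocity has been proved under a restriction to linear codes. This paper asks whether the restriction can be removed. Its contributions are the following.

- A three-user single-antenna Gaussian channel with gains in $\{0,\pm1\}$ is shown to have a different DoF region from its reverse (Theorem 1).
- In the topology of [1], reciprocity is shown to fail with two secondary transmit antennas (Theorem 2). With $M$ antennas and no primary DoF loss, it fails by a factor of at least $(M/400)^{1/20}$ (Theorem 3).
- For that topology over a prime field, every advantage of nonlinear over linear codes is shown to produce a failure of reciprocity (Theorem 4).
- Network coding capacity, asymptotic guessing numbers and index coding rates are shown not to be reversible (Theorem 5 and Corollary 1).

The closest earlier results are those of Riis [12] and of Dougherty and Zeger [13], who found solvable wired networks whose reverses are not solvable. Those results concern exact solvability, with no slack in rate, and do not establish a difference of capacities. Baber *et al.* [14] asked whether asymptotic guessing numbers are reversible. Kaced [15] proved the related fact that information inequalities are not closed under polymatroid duality. We know of no earlier separation between the capacity regions of a wired multiple-unicast network and its reverse, or between the DoF regions of a Gaussian interference channel and its reverse.

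Several ingredients are borrowed. The entropy inequalities for sums are those of Ruzsa [16] and of Kaimanovich and Vershik [17]. Wu, Shamai and Verdú [18] used the gap between the entropies of a sum and a difference to bound the sum DoF of triangular three-user channels. The three-point distribution of Section IV is Ruzsa's sums-differences example; see [19]. The butterfly tests of Appendix F are in the tradition of [13], [20].

Section II gives the model and two lemmas. Section III treats single-antenna users, and Section IV a multi-antenna secondary user with several primary receivers. Section V treats wired networks. Section VI compares the numerical values, and Section VII concludes.

*Notation.* Logarithms and entropies are to base 3 unless stated otherwise. $\mathbf H^T$ is the transpose of $\mathbf H$, and $\mathbb F_p$ is the field with $p$ elements. The entropy of the distribution $(1/3,2/3)$ is denoted by
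$$\delta=1-\tfrac23\log 2=0.57938\ldots$$

## II. System Model and Problem Formulation

Each user has one transmitter, one receiver and one independent message. Receiver $i$ observes
$$\mathbf y_i=\sum_j\mathbf H_{ij}\mathbf x_j+\mathbf z_i,\qquad \mathbf z_i\sim\mathcal{CN}(0,\mathbf I).\tag{1}$$
The matrices are constant and known to all nodes, and each transmitter has average power at most $P$. The *reverse network* has $\mathbf H_{ji}^T$ in place of $\mathbf H_{ij}$. All Gaussian networks below have integer matrices.

The DoF region $\mathcal D$ is the set of limits of $\mathbf R(P)/\log P$ as $P\to\infty$, where $\mathbf R(P)$ is achievable. The DoF region of the reverse network is $\mathcal D^T$. Neither region changes if a total power constraint is used instead. We also consider (1) over $\mathbb F_p$, without noise or power constraints. The problem is whether $\mathcal D=\mathcal D^T$, and whether the two capacity regions agree over $\mathbb F_p$.

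For zero-error linear codes they do agree. Encoders $\mathbf E_j$ and decoders $\mathbf D_i$, acting on blocks, form such a code when $\mathbf D_i\mathbf H_{ij}\mathbf E_j$ is the identity for $i=j$ and zero otherwise. Transposing these equations gives a code for the reverse network.

The converses are written in terms of limits of normalized entropies. A *profile* is a monotone submodular function $h$ on the finite subsets of a set, with $h(\emptyset)=0$. The quantities $h(A|B)$ and $I(A;B|C)$ are defined from $h$ as for entropy. We say that $B$ *determines* $A$ if $h(A|B)=0$, and that sets are *independent* if $h$ is additive on them. All Shannon-type inequalities hold for profiles.

A profile is *linear* if its ground set consists of the linear forms in some symbols, with coefficients in $\mathbb Z$ or $\mathbb F_p$, and every set determines each form in its span. For independent forms $u,v$, a linear profile satisfies
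$$h(u+v)\ge h(u+v\,|\,u)=h(v),\qquad I(u;u+v)=h(u+v)-h(v).\tag{2}$$

**Lemma 1.** *Let the matrices in (1) be integer, and let $y_i$ denote the noiseless output.*

*(a) If $\mathbf d\in\mathcal D$, there is a linear profile on the transmit-antenna symbols in which the users are independent, $h(\ell)\le1$ for every form $\ell$, and $d_i\le I(x_i;y_i)$. Finitely many independent copies of an input may be adjoined, with $h$ invariant under permuting them.*

*(b) Suppose that for all large $n$ divisible by 3 there are independent integer inputs of magnitude $O(3^n)$ with $I(x_i;y_i)\ge nd_i-o(n)$. Then $\mathbf d\in\mathcal D$.*

*Proof:* See Appendix A. ∎

The next lemma is the source of all the converses. It says that the sign of a sum of many independent signals hardly matters.

**Lemma 2.** *Let $b,a_1,\dots,a_L$ be independent in a linear profile. Put $s=\sum_l a_l$ and $\Delta_l=I(a_l;s)$. Then*
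$$h(a_l+b)\le h(s-b)+\Delta_l.\tag{3}$$
*Moreover, $\sum_l\Delta_l\le h(s)$ and $\sum_{l<L}\Delta_l\le h(s)-h(a_L)$.*

*Proof:* Let $s'=s-a_l$. Each of the pairs $\{a_l,b\}$ and $\{s,s'-b\}$ determines $a_l+b$, and together they determine $a_l,b,s'$. Submodularity gives
$$h(a_l+b)+h(a_l,b,s')\le h(a_l,b)+h(s)+h(s'-b).$$
By independence, $h(a_l+b)\le h(s'-b)+h(s)-h(s')$. Now (2) gives (3). The last two claims follow from $\sum_{l\in T}I(a_l;s)\le I((a_l)_{l\in T};s)$, which holds for independent $a_l$. ∎

## III. Single-Antenna Users

Let users 1 and 2 be primary and user 3 secondary. With noise omitted, the two directions are
$$\text{forward: }\begin{cases}y_1=x_1\\ y_2=x_2-x_1\\ y_3=x_3+x_1+x_2\end{cases}\qquad\text{reverse: }\begin{cases}y_1=x_1-x_2+x_3\\ y_2=x_2+x_3\\ y_3=x_3.\end{cases}\tag{4}$$
Lemma 1(a) and (2) give $d_1+d_2\le1$ in both directions. Equality means that the primary users obtain the full sum DoF that they would have alone.

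**Theorem 1.** *The forward network in (4) has a DoF point with*
$$d_1+d_2=1,\qquad d_3=\tfrac1{16}\log\frac{3^{18}\,2^6}{10^{10}}>\frac1{20}.$$
*Every DoF point of the reverse network satisfies*
$$d_3\le L(1-d_1-d_2)+\frac1L\qquad\text{for all integers }L\ge2.\tag{5}$$
*In particular, $d_1+d_2=1$ forces $d_3=0$ in the reverse network.*

*Proof:* See Appendix B. ∎

*Remark 3.1:* The two capacity regions are therefore at a distance proportional to $\log P$. By [7], this cannot happen with two users, whatever their antenna numbers.

## IV. Multiple Primary Receivers

This section uses the topology of [1], with the primary transmitters included. User 0 is secondary and users $1,\dots,K$ are primary:
$$\mathbf y_0=\mathbf H\mathbf x_0+\mathbf z_0,\qquad \mathbf y_k=\mathbf H_k\mathbf x_k+\mathbf G_k\mathbf x_0+\mathbf z_k.\tag{6}$$
In the reverse network the primary links are free of interference, and all primary transmitters interfere at the secondary receiver.

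### A. MISO Secondary User's Channel

Let the secondary transmitter send $(x',x'')$ from two antennas, and let every other node have one antenna. For $L\ge2$, the network $\mathcal N_L$ has $K=L+2$, $\mathbf H_k=1$, and
$$\mathbf H=(1,-1),\quad \mathbf G_1=\dots=\mathbf G_L=(1,0),\quad \mathbf G_{L+1}=(0,1),\quad \mathbf G_{L+2}=(1,1).$$
Write the inputs of the reverse network, in order, as $x,a_1,\dots,a_L,b,c$, and put $s=\sum_l a_l$. Its secondary receiver has the noiseless output
$$y=(x+s+c,\ -x+b+c).\tag{7}$$

**Lemma 3.** *Let $x,a_1,\dots,a_L,b,c$ be independent in a linear profile with $h(\ell)\le\sigma$ for every form $\ell$. Put $\bar h=\sigma-h$. Then*
$$(2L-1)\,I(x;y)\le\sum_{l=1}^L\bar h(a_l)+(L-1)\bar h(b)+L\bar h(c).$$

*Proof:* See Appendix C. ∎

**Theorem 2.** *The point with $d_0=1$ and $d_k=1-\delta$ for all $k\ge1$ belongs to the DoF region of $\mathcal N_L$. It does not belong to that of the reverse network, where*
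$$(2L-1)d_0+\sum_{l=1}^Ld_l+(L-1)d_{L+1}+Ld_{L+2}\le3L-1.\tag{8}$$
*The same statements hold for the capacity regions over $\mathbb F_3$.*

*Proof:* Let $(\xi,\eta)$ be uniform on
$$\{(1,0),\ (0,1),\ (1,1)\}.\tag{9}$$
Then $\xi-\eta$ is uniform on $\{1,-1,0\}$, while each of $\xi$, $\eta$ and $\xi+\eta$ has entropy $\delta$. Send $x'=\sum_{i<n}3^i\xi_i$ and $x''=\sum_{i<n}3^i\eta_i$, with independent pairs $(\xi_i,\eta_i)$. Balanced ternary expansions are unique, so $x'-x''$ has entropy $n$.

Each interference term has entropy $n\delta$. A primary input uniform on $\{0,\dots,3^n-1\}$ therefore gives mutual information at least $n(1-\delta)$, and Lemma 1(b) applies. Over $\mathbb F_3$, use a single pair (9) and uniform primary inputs.

Lemmas 1(a) and 3 give (8). Over $\mathbb F_3$, the required profile is a limit of normalized entropies, and Fano's inequality replaces Lemma 1(a). At the stated point, (8) would require $\delta\ge(2L-1)/(3L-1)\ge3/5$, which is false. ∎

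*Remark 4.1:* The interference-power rule of [1] guarantees a primary loss of at most $\delta$ DoF by limiting each interference power to order $P^{\delta}$. In $\mathcal N_L$ this limits both secondary antennas to that power, and so gives only $d_0=\delta$.

### B. MIMO Secondary User's Channel

We now ask that every primary user keep its interference-free DoF. The largest $d_0$ compatible with this requirement is called the *zero-loss DoF*.

**Theorem 3.** *For every $m\ge1$ there is a network (6), with gains in $\{0,\pm1\}$ and $M\le400\cdot6^m$ secondary transmit antennas, whose zero-loss DoF is*

- *at least $200\,(1.72)^m$ in the forward direction;*
- *at most $200\,(11/7)^m$ in the reverse direction.*

*The ratio of these bounds is at least $6^{m/20}\ge(M/400)^{1/20}$. The sum DoF of the two directions differ by at least the difference of the bounds.*

*Proof:* See Appendix D. ∎

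The network is a tree of copies of $\mathcal N_4$. Each primary receiver has spare antennas, on which the secondary user sends a compressed description of the interference that it causes there. That description is itself sent by the code (9), so the gain compounds from one level of the tree to the next.

### C. Replicated Primary Users

Consider any network (6) over $\mathbb F_p$, with $p$ prime and rates to base $p$. Let $\mathcal C$ be its capacity region. Let $\mathcal C_{\rm lin}$ be the closure of the rates of zero-error linear codes, which is the same in both directions.

Replace each primary user by $L$ users with the same channels and the same rate, but with independent messages. The forward region remains $\mathcal C$, since the copies can use the same codebook. Denote the reverse region by $\mathcal C_L^T$.

**Theorem 4.** *For $L\ge2$, the region $\mathcal C_L^T$ contains $\mathcal C_{\rm lin}$ and lies within distance $C/\log L$ of it. The constant $C$ depends only on $p$, $K$ and the antenna numbers.*

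*Proof:* See Appendix E. ∎

Thus $\mathcal C_L^T$ converges to $\mathcal C$ if and only if linear codes achieve $\mathcal C$. Whenever they do not, reciprocity fails for all large $L$.

## V. Multi-Hop Transmission

In the preceding sections the channel performs the additions. In a wired network the nodes may apply any functions they like, so addition must be enforced by the traffic demands.

A *multiple-unicast network* is a finite directed acyclic graph together with independent messages, each having one source node and one sink node. Every edge carries one ternary digit per use. The capacity region is the closure of the rate vectors achievable with vanishing error probability. The reverse network is obtained by reversing every edge and exchanging each source with its sink.

**Theorem 5.** *There is a multiple-unicast network with five main messages and finitely many auxiliary messages that has the following property when all auxiliary rates equal 1. Its capacity region satisfies*
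$$3R_0+R_1+R_2+R_3+2R_4\le5,\tag{10}$$
*whereas the reverse network achieves $R_0=1$ and $R_1=\dots=R_4=1-\delta$, for which the left side of (10) exceeds $5.1$.*

*Proof:* See Appendix F. ∎

For a digraph $G$ on a vertex set $V$, consider the sets $\mathcal S\subseteq\{1,\dots,q\}^V$ on which each coordinate is a function of its in-neighbors. The *asymptotic guessing number* $\mathrm{gn}(G)$ is the supremum of $\log_q|\mathcal S|$ over all $q\ge2$ and all such $\mathcal S$.

Let $\beta(G)$ be the asymptotic broadcast rate of the index coding problem in which each receiver knows the messages of its in-neighbors. It is known that $\beta(G)=|V|-\mathrm{gn}(G)$ [21], [22].

**Corollary 1.** *There is a digraph $G$ whose reverse $G^T$ satisfies $\mathrm{gn}(G)<\mathrm{gn}(G^T)$, and hence $\beta(G)>\beta(G^T)$.*

*Proof:* See Appendix G. ∎

## VI. Numerical Comparison

The table lists the secondary DoF, or the rate $R_0$ in the wired case. All entries follow from the theorems, with decimals rounded in the safe direction.

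| Network | Requirement on the other users | Forward | Reverse |
|---|---|---|---|
| Network (4) | $d_1+d_2=1$ | $\ge0.0516$ | $0$ |
| $\mathcal N_2$ | $d_k=1-\delta$ | $1$ | $\le0.966$ |
| $\mathcal N_4$ | $d_k=1-\delta$ | $1$ | $\le0.911$ |
| Tree of height $m$ | no loss | $\ge200(1.72)^m$ | $\le200(11/7)^m$ |
| Wired network | $R_k=1-\delta$, auxiliary rates 1 | $\le0.966$ | $1$ |

## VII. Concluding Remarks and Future Directions

Capacity is not reciprocal in Gaussian, finite-field or wired networks. The mechanism is the same in the multi-user examples above. Identical receivers place no additional demand on a transmitter. After reversal they become independent transmitters whose signals add, and such a sum behaves like a linear code.

The Gaussian examples use special integer gains, and nothing is claimed for generic channel matrices. The exponent $1/20$ has not been optimized. It remains to find the largest possible ratio between the sum capacities of the two directions, a Gaussian counterpart of Theorem 4, and a small digraph for Corollary 1.

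## Appendix A: Proof of Lemma 1

Adding a uniform variable on the unit square in each coordinate shows that a random Gaussian-integer vector $V$ of length $N$ satisfies
$$H(V)\le N\log\big(\pi e\,(\mathbb E\|V\|^2/N+1/6)\big).\tag{11}$$

Let $T$ be a random complex vector of length $N$ with finite power, and let $\bar T$ be a Gaussian-integer vector with $\mathbb E\|T-\bar T\|^2=O(N)$. Let $Z$ be standard Gaussian noise independent of both. Then
$$I(T;T+Z)=H(\bar T)-H(\bar T\,|\,T+Z)+I(T;T+Z\,|\,\bar T)=H(\bar T)+O(N).\tag{12}$$
Indeed, the second term is $O(N)$ by (11), applied to the difference between $\bar T$ and the rounding of $T+Z$. The third is $O(N)$ by the Gaussian capacity bound.

(a) Take a sequence of codes with $P\to\infty$, block lengths $n$, error probabilities tending to zero, and normalized rates tending to $\mathbf d$. Round each input $X_j$ to a Gaussian-integer vector $\bar X_j$, and adjoin any desired independent copies. For a finite set $S$ of integer forms, consider
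$$\frac{H(\ell(\bar X):\ell\in S)}{n\log P}.$$
By (11), this is at most $1+o(1)$ for a single form. Along a diagonal subsequence all these quantities converge. The limit is a linear profile with the required independence and symmetry.

Let $T_i$ and $W_i$ be the noiseless output and the interference at receiver $i$. Let $\bar T_i$ and $\bar W_i$ be the same forms in the rounded inputs. By (12),
$$I(X_i;Y_i)=I(T_i;T_i+Z)-I(W_i;W_i+Z)=H(\bar T_i)-H(\bar W_i)+O(n).$$
The difference of entropies is $I(\bar X_i;\bar T_i)$, and Fano's inequality completes the proof.

(b) Send independent copies of the given inputs on the real and imaginary axes. The power constraint permits $2n=\log P-O(1)$. By (12), $I(X_i;Y_i)\ge2nd_i-o(n)$. Independent random codebooks, with interference treated as noise, achieve these rates simultaneously.

## Appendix B: Proof of Theorem 1

*Forward network.* Let $\xi_i,\eta_i$ be independent bits, each equal to 1 with probability $1/4$. The entropies of $\eta_i+\xi_i$ and $\eta_i-\xi_i$ are
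$$H_+=H\big(\tfrac9{16},\tfrac6{16},\tfrac1{16}\big),\qquad H_-=H\big(\tfrac3{16},\tfrac{10}{16},\tfrac3{16}\big),$$
and $H_--H_+$ is the stated value of $d_3$. Put
$$x_1=\sum_{i<n}3^i\xi_i,\qquad x_2=\sum_{i<n}3^i\eta_i+t_J.$$
Here $J$ is independent and uniform on $\{1,\dots,N\}$, with $N=\lceil3^{n(1-H_-)}\rceil$. The list $t_1,\dots,t_N\in\{0,\dots,3^n-1\}$ is chosen as follows.

Draw the list independently and uniformly. Let $D=\sum_i3^i(\eta_i-\xi_i)$ have probability mass function $f$. For a fixed list, the realized value $D+t_J$ of $x_2-x_1$ has probability $N^{-1}\sum_jf(D+t_J-t_j)$. Given $(D,J,t_J)$, its average over the rest of the list is at most $f(D)/N+3^{-n}$. Jensen's inequality gives
$$\mathbb E_t\,H(x_2-x_1)\ge n-\mathbb E\log\big(1+f(D)3^{nH_-}\big)\ge n-O(\sqrt n).$$
The last step holds because $\log f(D)+nH_-$ is a sum of $n$ independent bounded variables with mean zero. Fix a list that attains this bound.

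Take $x_3$ uniform on $\{0,\dots,3^n-1\}$. Then
$$I(x_1;y_1)=nH(\xi_0),\qquad I(x_2;y_2)\ge n-nH(\xi_0)-O(\sqrt n),$$
$$I(x_3;y_3)\ge n-H(x_1+x_2)\ge n-nH_+-\log N=n(H_--H_+)-O(1).$$
Lemma 1(b) gives the claimed point.

*Reverse network.* Apply Lemma 1(a) with $b=x_2$ and with $L$ independent copies $a_1,\dots,a_L$ of $a=x_3$. Then
$$d_1\le1-h(a-b),\qquad d_2\le h(a+b)-h(a)\le h(b),\qquad d_3\le h(a).$$
With $\epsilon=1-d_1-d_2$, it follows that $h(a-b)\le d_2+\epsilon$ and $h(a-b)-h(b)\le\epsilon$.

Let $s_l=a_1+\dots+a_l$. Conditioning on the independent form $s_{l-1}$ gives
$$h(s_l-b)-h(s_{l-1}-b)=I(a_l;s_l-b)\le I(a_l;a_l-b)\le\epsilon.$$
Hence $h(s_L-b)\le d_2+L\epsilon$. By Lemma 2, some $\Delta_l$ is at most $1/L$, and (3) gives
$$d_2+d_3\le h(a+b)\le d_2+L\epsilon+1/L.$$
This is (5).

## Appendix C: Proof of Lemma 3

Write $D=I(x;y)$. Given $x$, the output (7) is equivalent to $(s-b,\ b+c)$. By independence,
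$$h(y|x)=h(s-b)+h(b+c\,|\,s-b)\ge h(s-b)+h(c).$$
Therefore
$$D\le2\sigma-h(c)-h(s-b).\tag{13}$$

Now condition on $c$ and on all $a_j$ with $j\ne l$. This cannot decrease the mutual information, because these symbols are independent of $x$. The output becomes equivalent to $(x+a_l,\ a_l+b)$, so
$$D\le\sigma+h(a_l+b)-h(a_l)-h(b).\tag{14}$$
Adding (13) and (14), and using (3), gives
$$2D\le\bar h(a_l)+\bar h(b)+\bar h(c)+\Delta_l.\tag{15}$$
By Lemma 2, (2) and (13),
$$\sum_{l<L}\Delta_l\le h(s-b)-h(a_L)\le\bar h(a_L)+\bar h(c)-D.$$
Summing (15) over $l<L$ proves the lemma.

## Appendix D: Proof of Theorem 3

*The network.* Put $\sigma_0=200$ and $\sigma_t=\lfloor\sigma_{t-1}/\delta\rfloor$. Since $1/\delta=1.72598\ldots$ is irrational,
$$1.72\,\sigma_{t-1}\le\sigma_t<\sigma_{t-1}/\delta.\tag{16}$$
Take a complete 6-ary tree whose leaves have height 0 and whose root has height $m$. The secondary transmit vector consists of the following blocks.

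- For each leaf $v$, a block $o_v$ of length $\sigma_0$.
- For each node $v$ of height $t\ge1$, two blocks $x'_v,x''_v$ of length $\sigma_t$. In this case put $o_v=x'_v-x''_v$.

Thus $M=200\cdot6^m+2\sum_{t=1}^m6^{m-t}\sigma_t\le400\cdot6^m$. The secondary receiver observes $o_{\rm root}$.

Every node $u$ other than the root is a primary user. Let its parent $v$ have height $t$. User $u$ sends a block $x_u$ of length $\sigma_t$, and its receiver observes
$$(o_u,\ x_u+w_u).$$
Here $w_u=x'_v$ for the first four children of $v$, $w_u=x''_v$ for the fifth, and $w_u=x'_v+x''_v$ for the sixth. The interference-free DoF of user $u$ is $\sigma_t$. Write $\epsilon_u=\sigma_t-d_u\ge0$ for its loss.

*Forward network.* Let $n$ be divisible by 3. Call a string over $\{-1,0,1\}$ *balanced* if the three digits occur equally often. We assign to each node $v$ of height $t$ a balanced string of length $n\sigma_t$. Read in groups of $n$ ternary digits, this string is the block $o_v$.

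At the root, choose the string uniformly. Its entropy is $n\sigma_m-O(\log n)$.

At an internal node $v$, replace each digit by the pair in (9) with that difference. This defines $x'_v$ and $x''_v$. For each child $u$, the block $w_u$ is specified by the positions of one of the three digits. It therefore takes at most
$$\binom{n\sigma_t}{n\sigma_t/3}\le3^{\delta n\sigma_t}$$
values. There are $3^{n\sigma_{t-1}-O(\log n)}$ balanced strings of length $n\sigma_{t-1}$. By (16), for large $n$ the values of $w_u$ can be mapped injectively into these strings. Let the image of $w_u$ be the string of $u$.

Now $o_u$ determines $w_u$. An input $x_u$ uniform on $\{0,\dots,3^n-1\}^{\sigma_t}$ is thus determined by the noiseless output of user $u$. Lemma 1(b) gives $d_0=\sigma_m\ge200(1.72)^m$ with no primary loss.

*Reverse network.* Primary user $u$ now sends two blocks $(\beta_u,\alpha_u)$, and its receiver observes $\alpha_u$. The secondary user sends $\beta_{\rm root}$. The secondary receiver observes $\beta_v$ for each leaf $v$. For each internal node $v$ it observes the output $y_v$ given by (7), with $L=4$, $x=\beta_v$, and the six blocks $\alpha_u$ of the children in place of $a_1,\dots,a_4,b,c$.

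Take the profile of Lemma 1(a). Let $O_v$ be the set of observations belonging to the subtree of $v$. Let $J_v$ be the mutual information between $O_v$ and the input of user $v$. Then $d_0\le J_{\rm root}$, and $J_v\le200$ at a leaf.

Let $v$ have height $t\ge1$, and let $O$ be the union of the sets $O_u$ over its children. The input of $v$ and the six groups $(\beta_u,\alpha_u,O_u)$ depend on disjoint sets of users, so they are independent. Consequently $J_v=I(\beta_v;y_v|O)$, and $\beta_v$ and the six $\alpha_u$ are independent in the profile $h(\cdot|O)$. Also,
$$h(\alpha_u|O)=h(\alpha_u|O_u)\ge d_u-J_u.$$
Apply Lemma 3 to $h(\cdot|O)$, with each block treated as one symbol and $\sigma=\sigma_t$. This gives
$$J_v\le\sum_u\lambda_u(\epsilon_u+J_u),\qquad(\lambda_u)=\tfrac17(1,1,1,1,3,4).$$
The weights sum to $11/7$, and each is at most 1. Induction on the height gives
$$d_0\le200\,(11/7)^m+\sum_u\epsilon_u,$$
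where the sum is over all primary users. This proves both the zero-loss bound and the claim on the sum DoF. Finally, $1.72\cdot7/11>1.094>6^{1/20}$.

## Appendix E: Proof of Theorem 4

Entropies in this appendix are to base $p$. For independent $A,B$ in $\mathbb F_p^N$, let
$$d[A;B]=H(A-B)-\tfrac12H(A)-\tfrac12H(B).$$
We use the entropy form of the polynomial Freiman–Ruzsa theorem of Gowers, Green, Manners and Tao [23]: *there is a constant $C_p$, independent of $N$, such that for all $A,B$ some subspace has a uniform variable $U$ with $d[A;U]\le C_p\,d[A;B]$.*

A linear forward code remains valid after replication, and it can then be transposed. Hence $\mathcal C_{\rm lin}\subseteq\mathcal C_L^T$.

Conversely, take a code of length $n$ for the replicated reverse network, and put $J=\lfloor\log_2L\rfloor$. Fix $k$, and arrange the inputs of $2^J$ copies of user $k$ at the leaves of a complete binary tree. Label each node by the sum of the inputs below it. The average entropy at each level lies between 0 and $O(n)$, so it increases by $O(n/J)$ between some two consecutive levels. Some pair of siblings $A_k,B_k$ therefore has $d[A_k;-B_k]=O(n/J)$.

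It follows that there is a subspace $V_k$, with independent uniform variable $U_k$, such that $d[A_k;U_k]\le\epsilon n$ and $\epsilon=O(1/J)$. Since $U_k$ is symmetric,
$$I(U_k;A_k+U_k)+I(A_k;A_k+U_k)=2d[A_k;U_k]\le2\epsilon n.$$
Let $\Lambda$ be any linear map and $T$ any independent variable. By data processing, each of $H(\Lambda A_k+T)$ and $H(\Lambda U_k+T)$ lies at most $2\epsilon n$ below $H(\Lambda(A_k+U_k)+T)$, and neither exceeds it. Thus
$$|H(\Lambda A_k+T)-H(\Lambda U_k+T)|\le2\epsilon n.\tag{17}$$

The sum $A_k$ contains the input of at least one copy of user $k$. Fano's inequality and (17) give
$$nR_k\le H(\mathbf H_k^TA_k)+o(n)\le\dim\mathbf H_k^TV_k+2\epsilon n+o(n).$$
Reveal to the secondary receiver all primary inputs that are not in the sums $A_k$. Then replace each $A_k$ by $U_k$, using (17). With $W=\sum_k\mathbf G_k^TV_k$,
$$nR_0\le\dim(\operatorname{im}\mathbf H^T+W)-\dim W+4K\epsilon n+o(n).$$

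The dimensions on the right are achieved by a linear code for the unreplicated reverse network. User $k$ signals in a subspace of $V_k$ that is mapped bijectively onto $\mathbf H_k^TV_k$. The secondary user signals in a subspace that is mapped bijectively onto $(\operatorname{im}\mathbf H^T+W)/W$. This proves the theorem.

## Appendix F: Proof of Theorem 5

*The network.* Each message has its own source node and its own sink node. A *wire* is an edge between two new nodes. To feed a wire or a sink from an earlier wire or a source, we add an edge from the head of that wire, or from that source.

Let $\mathcal L$ be the set of nonzero linear forms in $x_0,\dots,x_4$ over $\mathbb F_3$. For each $\ell\in\mathcal L$, list as $S_{\ell,1},S_{\ell,2},\dots$ all subsets of $\mathcal L\setminus\{\ell\}$ whose span contains $\ell$.

The main messages are $W_0,\dots,W_4$. The auxiliary messages are $K_0,\dots,K_4$, together with one message $Q_{\ell,j}$ for each listed set. The wires are:

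- $v_i$, fed by $W_i$;
- $e_{\ell,0}$, fed by $v_i$ and $K_i$ for every $x_i$ that occurs in $\ell$;
- $p_{\ell,j}$, fed by $e_{\ell,j-1}$ and $Q_{\ell,j}$;
- $e_{\ell,j}$, fed by $p_{\ell,j}$ and $Q_{\ell,j}$.

Write $e_\ell$ for the last wire $e_{\ell,j}$, and $e_S=(e_\ell)_{\ell\in S}$. The sinks are fed as follows.

- The sink of $Q_{\ell,j}$ is fed by $p_{\ell,j}$ and $e_{S_{\ell,j}}$.
- The sink of $K_i$ is fed by $v_i$ and $e_{x_i}$.
- The sink of $W_i$ is fed by $K=(K_0,\dots,K_4)$ and $e_{y_i}$.

Here $y_i$ is the output of receiver $i$ in the reverse of $\mathcal N_2$. That is, $y_i=\{x_i\}$ for $i\ge1$, and
$$y_0=\{x_0+x_1+x_2+x_4,\ -x_0+x_3+x_4\}.$$

*Achievability after reversal.* In the network just described, let the source of $W_i$ place an arbitrary symbol on $v_i$. Put $e_{\ell,j}=\ell(v+K)$ and $p_{\ell,j}=e_{\ell,j-1}+Q_{\ell,j}$. All operations are linear. Every auxiliary sink recovers its message, and the sink of $W_i$ recovers $y_i(v)$. The transfer matrix is therefore block diagonal. It consists of an identity block and the channel matrix of the reverse of $\mathcal N_2$.

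Each entry of a transfer matrix is a sum, over paths, of products of local coefficients. Using the same coefficients on the reversed edges thus transposes the matrix. The reversed wired network then delivers all auxiliary messages at rate 1, and presents the main users with the channel $\mathcal N_2$ over $\mathbb F_3$. Theorem 2 gives the stated rates.

*Converse.* An achievable rate vector with auxiliary rates 1 gives, as a limit of normalized entropies, a profile $h$ on the messages and wires with these properties:

1. The messages are independent, $h(W_i)=R_i$, and each auxiliary message has $h=1$.
2. Each wire has $h\le1$ and is determined by what feeds it.
3. Each message is determined by what feeds its sink.

We derive (10) from these three properties alone. Let $\Omega=(W_0,\dots,W_4,K)$, and call a form $\ell$ *faithful* if $I(e_\ell;\Omega)=1$.

*Step 1: If $\ell$ is faithful, the wires $e_{\ell,j}$ are determined by $\Omega$ and determine one another.*

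The wire $e_\ell$ is determined by $e_{\ell,j}$ and the later messages $Q_{\ell,j'}$. These messages are independent of $(\Omega,e_{\ell,j})$. Hence $I(e_{\ell,j};\Omega)\ge1$, so $h(e_{\ell,j})=1$ and $h(e_{\ell,j}|\Omega)=0$.

Next, $e_{\ell,j}$ is determined by $e_{\ell,0}$ and the messages $Q_{\ell,j'}$. These are independent of $\Omega$, which determines both wires. Thus $h(e_{\ell,j}|e_{\ell,0})=0$. Both wires have $h=1$, so each determines the other.

*Step 2: If $\ell$ is faithful and $S=S_{\ell,j}$, then $e_S$ determines $e_\ell$.*

Put $Q=Q_{\ell,j}$. Since $\ell\notin S$, Step 1 shows that $(e_\ell,e_S)$ is determined by messages other than $Q$. It is therefore independent of $Q$. The pair $(p_{\ell,j},e_S)$ determines $Q$, then $e_{\ell,j}$, and then $e_\ell$. Hence
$$1\ge h(p_{\ell,j}|e_S)\ge h(Q,e_\ell|e_S)=1+h(e_\ell|e_S).$$

*Step 3: Every form is faithful.*

The sink of $K_i$ gives $I(e_{x_i};\Omega)\ge I(e_{x_i};K_i|v_i)=1$, so $x_i$ is faithful. By Step 1, $e_{x_i}$ has $h=1$ and is determined by $(W_i,K_i)$. These five wires are therefore independent.

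For any other $\ell$, choose an $x_i$ that occurs in it. Apply Step 2 to $x_i$ and the set $\{\ell\}\cup\{x_k:k\ne i\}$. This gives
$$I(e_\ell;\Omega)\ge I\big(e_\ell;e_{x_i}\,\big|\,(e_{x_k})_{k\ne i}\big)=1.$$

*Step 4: The rate bound.*

By Steps 2 and 3, $g(S)=h(e_S|K)$ is a linear profile with $g(\ell)\le1$. Its five symbols are independent, because $e_{x_i}$ is determined by $(W_i,K_i)$. For $i\ge1$, the sink of $W_i$ gives $R_i\le g(x_i)$.

Let $w=\{x_1+x_2+x_4,\ x_3+x_4\}$. Given $(K,W_0)$, the wires $e_{y_0}$ determine $e_w$. Given $K$, the wires $e_w$ are independent of $W_0$. Hence
$$R_0=I(W_0;e_{y_0}|K)\le g(y_0)-g(w)=g(y_0)-g(y_0|x_0).$$
Lemma 3, applied to $g$ with $L=2$ and $\sigma=1$, gives (10).

## Appendix G: Proof of Corollary 1

In the network of Appendix F, replace every edge by 12 parallel edges. Add *return edges* from each sink to its source: five for each of $W_1,\dots,W_4$, and twelve for every other message. Let $r$ be the number of return edges.

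Let $G$ be the line digraph of the result. Its vertices are the edges, with an arc from $e$ to $f$ whenever the head of $e$ is the tail of $f$. The same construction applied to the reverse network gives $G^T$.

Since $5/12<1-\delta$, Theorem 5 gives codes for the reverse network with error probability at most $1/2$ and with $3^{n-o(n)}\le3^n$ message values per return edge. Place each message on its return edges, and keep the configurations in which decoding is correct. They form an admissible set $\mathcal S$ with $q=3^n$ and $|\mathcal S|\ge3^{nr-o(n)}$. Thus $\mathrm{gn}(G^T)\ge r$.

Suppose that $\mathrm{gn}(G)\ge r$ as well. Take uniform distributions on admissible sets that approach the supremum, normalize their entropies by $12\log q$, and pass to a limit. The original network is acyclic, so the return edges determine all the others. Their joint value of $h$ is therefore at least $r/12$, while each has $h\le1/12$. They are thus independent, each with $h=1/12$.

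Grouping parallel edges gives a profile with properties 1–3 of Appendix F, with $R_0=1$ and $R_1=\dots=R_4=5/12$. Then (10) reads $61/12\le5$, a contradiction. Hence $\mathrm{gn}(G)<r$.
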